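# The exact shape of the tower in Courcelle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lokshtanov, Panolan, Saurabh, Xue and Zehavi bound the running time in Courcelle's theorem by a sum of exponential towers, each with an almost-linear term on top. We replace this sum by one nested tower with a linear term on top, and extend the bound from treewidth to clique-width and rank-width. For a fixed formula we determine the exact power of the width on top of the tower. Our matching lower bounds assume only FPT ≠ W[1].

## 1. Introduction

Graphs are simple and nonempty, $n=|V(G)|$, and logarithms are binary. Write $\exp^{(0)}(x)=x$ and $\exp^{(i+1)}(x)=2^{\exp^{(i)}(x)}$.

Let $S=((k_1,s_1),\dots,(k_d,s_d))$ with $k_i\ge1$ and $s_i\ge0$. As in [1], a $()$-formula is a quantifier-free MSO formula. An *$S$-formula* is a Boolean combination of formulas $Q\bar x\,Q\bar X\,\psi$, where $Q\in\{\exists,\forall\}$, $\bar x$ lists at most $k_1$ vertex variables, $\bar X$ lists at most $s_1$ set variables, and $\psi$ is a $((k_2,s_2),\dots,(k_d,s_d))$-formula. *MSO Testing* asks whether $G$ satisfies a given $S$-sentence $\phi$. Put
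$$K=k_1+\dots+k_d,\qquad \sigma=s_1+\dots+s_{d-1}.$$

### 1.1 Previous results

Given a decomposition, MSO Testing takes linear time for fixed $\phi$ and bounded treewidth [2] or clique-width [3], and hence also for bounded rank-width [4]. The dependence on $\phi$ is non-elementary unless P = NP [5].

The best known bound in terms of $S$ is the main theorem of Lokshtanov, Panolan, Saurabh, Xue and Zehavi [1]. For treewidth $w$ it is
$$f(d)\Big(\sum_{j<i}\exp^{(i)}(\hat O(s_jk_i))+\sum_i2^{O(s_dk_i)}+\sum_{j\le i}\exp^{(i)}(\hat O(\min\{k_j,w\}k_i))+\sum_i\exp^{(i)}(\hat O(k_i\log w))\Big)(n+|\phi|^{O(1)}),\tag{1}$$
plus the time to find a tree decomposition of width $w^{O(1)}$. Here $\hat O(x)=x^{1+o(1)}$. For fixed $S$ they obtain the factor $\exp^{(d-1)}(w^{O(1)})$. They ask whether $\hat O$ can be replaced by $O$, and what happens for other width parameters such as clique-width.

They also give a lower bound for each summand separately, assuming the Exponential Time Hypothesis (ETH). ETH has since been reported to be false; see [6] and the references there. We use neither ETH nor its refutation. Following [7], we assume FPT ≠ W[1].

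Exact powers of the width were known for particular problems. Hitting induced copies of a $k$-vertex graph takes time $2^{O(w^{k-2})}n$ for treewidth [8]. Independent Set takes time $2^{O(w^2)}n^{O(1)}$ for rank-width [9], and the power 2 is optimal [10, 7].

### 1.2 New results

The graph comes with a decomposition of width $w\ge2$; the formats are given in Section 2. Define
$$\lambda=\begin{cases}\sigma+\min\{w,\;K+\log w\}&\text{for treewidth and clique-width,}\\ \sigma+\min\{w,\;K+k_d\log w\}&\text{for rank-width.}\end{cases}$$
For $c>0$ define
$$L_d=c\,k_d\lambda,\qquad L_i=k_i\,2^{L_{i+1}}\quad(i<d),\qquad B_c(S,w)=L_1+k_1\log k_1+Ks_d .$$

**Theorem 1.** There is an absolute constant $c$ such that, for each of the three widths, MSO Testing can be solved in time
$$2^{O(B_c(S,w))}\,(n+|\phi|).$$
The constant in the $O(\cdot)$ is also absolute.

Theorem 1 implies (1) for each $d$ (Section 5), and it has neither $\hat O$ nor $f(d)$. For example, with all other parameters fixed, the dependence on $k_i$ for $i\ge2$ drops from $\exp^{(i)}(k_i^{1+o(1)})$ to $\exp^{(i)}(O(k_i))$.

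For fixed formulas we find the exact power of $w$. Define $e(k)$ by the following table.

| width | treewidth | clique-width | rank-width |
|---|---|---|---|
| $e(k)$ | $\max\{1,k-2\}$ | $k-1$ | $\lfloor k^2/4\rfloor+1$ |

**Theorem 2.** Let $d\ge2$.

(a) For fixed $S$ and $k=\max\{k_d,2\}$, MSO Testing can be solved in time $\exp^{(d-1)}(O(w^{e(k)}))\,(n+|\phi|)$.

(b) Assume FPT ≠ W[1] and let $k\ge3$. There is $\delta>0$ such that no algorithm tests prenex first-order sentences with $d$ blocks and $k_d=k$ in time $f(\phi)\exp^{(d-1)}(\delta w^{e(k)})\,n^{O(1)}$ with $f$ computable.

So the tower for rank-width has the same height as the one for treewidth, although clique-width can be exponential in rank-width.

Theorem 1 is also optimal when the parameters grow together. Fix $d$. A *ray* is a sequence $p_0,p_1,\dots$ of tuples $(S,w)$ such that:

- $p_j$ is computable in time polynomial in $j$;
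- $p_{j+1}$ arises from $p_j$ by adding 1 to one coordinate;
- $k_1\to\infty$, however slowly.

The last condition rules out a first block that can be searched exhaustively in polynomial time. Along a ray, $o(B)$ means at most $B/\omega(j)$ for a computable, nondecreasing, unbounded function $\omega$.

**Theorem 3.** Assume FPT ≠ W[1]. For every $d\ge2$ there are $\varepsilon>0$ and $k^*$ with the following property. On any ray with $k_1,\dots,k_d,w\ge k^*$, MSO Testing cannot be solved in time $2^{o(B_\varepsilon(S,w))}(n+|\phi|)^{O(1)}$. This holds for treewidth and clique-width. It holds for rank-width if every tuple on the ray satisfies $k_d^3\le w$ or $K\ge w$.

This answers the first question of [1] in the negative. The tight bound has to be nested.

**Corollary 4.** Assume FPT ≠ W[1]. For every $d\ge2$ and $\beta<1$, the bound (1) fails if $\hat O(x)$ is replaced by $O(x\,2^{(\log x)^\beta})$, and in particular by $O(x)$. It fails already for first-order sentences and constant treewidth.

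We claim no lower bound for $d=1$, or for the rank-width range excluded in Theorem 3.

**Sources of ideas.** Nested signatures, and counting them by cutting a graph into few pieces, come from [1]. We count unordered sets of marked vertices, in pieces of small cut-rank. The saving from $k-1$ to $k-2$ for treewidth is from [8]. Our tensor spaces generalise the subspaces of [9]. The lower bounds use the recursive identifiers of [5, 1], the digit gadgets of [1], subset addresses as in [11], and the matrix encoding of [10].

## 2. Preliminaries

### 2.1 Decompositions

Tree decompositions are assumed to have $O(n)$ nodes. The *cut matrix* of $P\subseteq V(G)$ is the adjacency matrix between $P$ and its complement. Its rank over $\mathbb F_2$ is the *cut-rank* of $P$.

A *parse of width $r$* (compare [12]) is a rooted binary tree whose leaves are the vertices of $G$. Write $V_u$ for the set of leaves below a node $u$. Each leaf $x$ carries a vector $\rho_x(x)\in\mathbb F_2^r$. Each inner node $u$, with children $v,v'$, carries $r\times r$ matrices $M_v,M_{v'},E_u$. For $x\in V_v$ put $\rho_u(x)=M_v\rho_v(x)$, and similarly for $v'$. We require
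$$xy\in E(G)\iff \rho_v(x)^{\top}E_u\,\rho_{v'}(y)=1\qquad(x\in V_v,\ y\in V_{v'}).$$
Every $V_u$ then has cut-rank at most $r$. The following conversions are standard.

- A rank decomposition of width $w$ gives a parse of width $w$ in polynomial time. Let $\rho_u(x)$ be the coordinates of the row of $x$ in a basis of the row space of the cut matrix of $V_u$.
- A clique-width expression with $w$ labels gives a *unit parse* of width $w$, in time $w^{O(1)}$ per symbol. Here each $\rho_u(x)$ is the unit vector of the current label of $x$.
- A tree decomposition of width $w$ gives a parse of width $w+1$ in time $w^{O(1)}n$. Make the decomposition nice, and number the vertices from $[w+1]$ so that each bag has distinct numbers. Attach the leaf $x$ where $x$ is forgotten. Above that leaf, let $\rho_u(x)$ indicate the numbers of the neighbours of $x$ in the current bag.

For rank-width the input is a parse, and for clique-width it is a unit parse.

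### 2.2 Signatures

The *atomic type* of an assignment records the equalities, adjacencies and set memberships of its vertex variables. For a partial assignment it also records which variables are defined. In a coloured graph it also records their colours.

Let $\alpha_i$ range over the assignments to block $i$, omitting the set variables of block $d$. Let $\tau(\alpha_1,\dots,\alpha_d)$ be the atomic type, and put
$$\tau(\alpha_1,\dots,\alpha_{i-1})=\{\tau(\alpha_1,\dots,\alpha_i):\alpha_i\}.\tag{2}$$
The nested set $\tau()$ is the *signature* of $G$. The innermost objects of a nested set $X$ are its *atoms*, and $\|X\|$ counts their occurrences.

Given the signature $X$, we can evaluate $\phi$ in time
$$(\|X\|+K+\sigma)^{O(1)}\,2^{O(Ks_d)}\,|\phi|.\tag{3}$$
Indeed, a quantifier block ranges over the elements of the current set. The last block also ranges over the at most $2^{Ks_d}$ ways to put the named vertices into its sets. Each subformula is evaluated once for each nested subset of the matching depth and each such membership pattern.

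### 2.3 Gluing

We will apply (2) with other atoms and other numbers of blocks. Suppose $P=P'\cup P''$, and that each of these three sets has a nonempty set of *local assignments* for each block. Suppose that certain *compatible* pairs $\alpha_i',\alpha_i''$ on $P',P''$ glue to a local assignment $\alpha'_i\cup\alpha_i''$ on $P$, and that every local assignment on $P$ arises in this way.

**Lemma 5.** Suppose a partial operation $*$ on atoms has the following property for assignments to all blocks:

> $\tau_{P'}(\alpha')*\tau_{P''}(\alpha'')$ is defined exactly when $\alpha'$ and $\alpha''$ are compatible in every block, and it then equals $\tau_P(\alpha'\cup\alpha'')$.

Extend $*$ recursively: $X*Y$ is the set of all defined $x*y$ with $x\in X$ and $y\in Y$, and is undefined if there are none. Then the same property holds for assignments to the first $i$ blocks, for every $i\ge0$.

*Proof.* Use downward induction on $i$. Incompatible prefixes have no compatible extensions. For compatible prefixes, the compatible pairs in block $i+1$ glue to exactly the local assignments of that block on $P$. ∎

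We store nested sets sorted and without repetition. Computing $X*Y$ then takes time polynomial in $\|X\|$, $\|Y\|$, the depth, and the cost of handling atoms.

## 3. An algorithm for many variables

Let $C$ be a sufficiently large absolute constant. Given a parse of width $r\ge1$, put
$$N_d=2^{Ck_d(r+\sigma)},\qquad N_i=2^{Ck_iN_{i+1}}\quad(2\le i<d).$$

**Proposition 6.** The signature has size $2^{O(A)}$ and can be computed in time $2^{O(A)}n$, where
$$A=\begin{cases}k_1\log k_1+k_1r&\text{if }d=1,\\ k_1\log k_1+k_1N_2^2&\text{if }d\ge2.\end{cases}$$

In this section, a local assignment of block $i$ on $P$ consists of a partial map from its vertex variables to $P$ and, if $i<d$, a list of $s_i$ subsets of $P$. Local assignments on disjoint sets are compatible if no vertex variable is defined in both. Atoms are atomic types.

At a node $u$, colour each $x\in V_u$ by $\rho_u(x)$. The matrices at $u$ define an operation $*$ as in Lemma 5, so we can compute $\tau_{V_u}()$ bottom-up. At the root, delete the atoms that have an undefined variable, and recursively delete the sets that become empty. What remains is the signature.

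A leaf has $2^{K+\sigma}$ local assignments, and $K+\sigma=O(A)$. It therefore suffices to prove $\|\tau_{V_u}()\|\le2^{O(A)}$ for every $u$.

### 3.1 Counting small graphs

**Lemma 7.** At most $2^{7rm}$ graphs on $[m]$ admit a binary tree, with leaves $1,\dots,m$ from left to right, in which every $V_u$ has cut-rank at most $r$.

*Proof.* For a leaf $x$ let $R_x=\{x\}$. For a node $u$ with children $v,v'$, choose a minimal $R_u\subseteq R_v\cup R_{v'}$ whose rows span the row space of the cut matrix of $V_u$. Such a set exists because deleting columns preserves spanning. We have $|R_u|\le\min\{r,|V_u|\}$.

Record the following data:

1. the shape of the tree, in $2m$ bits;
2. each $R_u$ as a subset of $R_v\cup R_{v'}$, in at most $2rm$ bits overall;
3. the row of each vertex of $(R_v\cup R_{v'})\setminus R_u$ as a combination of the rows of $R_u$, in at most $rm$ bits overall, since a vertex is dropped at most once;
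4. the adjacency matrix between $R_v$ and $R_{v'}$ at each inner node.

For every $x\in V_v$, items 1–3 express the row of $x$ in terms of $R_v$. By bilinearity, item 4 then determines all edges between $V_v$ and $V_{v'}$.

Charge the bits of item 4 at $u$ to the pairs consisting of one of the last $|R_v|$ leaves of the left child $v$ and one of the first $|R_{v'}|$ leaves of the right child $v'$. Such leaves are at distance less than $2r$ and have lowest common ancestor $u$. So item 4 takes at most $2rm$ bits overall. ∎

### 3.2 Pieces and codes

Fix a node $u_0$. Let $H=G[V_{u_0}]$, and let $T$ be the subtree rooted at $u_0$, with its left-to-right order. A *piece* is a set $V_u$ or $V_u\setminus V_z$, where $u\in T$ and $z$ is a proper descendant of $u$.

A piece $P$ has cut-rank at most $2r$ in $H$. Its vertices therefore fall into at most $4^r$ classes according to their neighbourhoods in $H-P$. Number these classes once and for all. Colour $x\in P$ by its class number together with $\rho_{u_0}(x)$, and define $\tau_P$ using these colours. For $P=V(H)$ this is the object computed by the algorithm.

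Suppose that $P=P'\sqcup P''$ and all three sets are pieces. The classes in $P'$ and $P''$ determine the edges between them, and they determine the classes in $P$. So the operation $*$ of Lemma 5 is specified by a *table* of $O(16^r)$ bits.

**Lemma 8.** Let $P$ be a piece and $Y\subseteq P$ with $|Y|\le m$. Then $P$ has an expression by binary disjoint unions, with at most $4m+4$ leaves, in which every subexpression is a piece. The singletons of $Y$ are among its leaves and appear in the order of $T$.

*Proof.* Let $P=V_u\setminus V_z$; omit $z$ throughout if $P=V_u$. Let $Z$ be the closure of $Y\cup\{u,z\}$ under lowest common ancestors. Then $|Z|\le2m+2$.

We build $V_v\cap P$ for $v\in Z$, bottom-up. It is empty if $v=z$, and otherwise a singleton if $v$ is a leaf. In the remaining case it is the union of $V_{v'}\cap P$ over the two children $v'$ of $v$. If the subtree of $v'$ avoids $Z$, make $V_{v'}$ a leaf of the expression. Otherwise that subtree has a unique highest node $y\in Z$, and
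$$V_{v'}\cap P=(V_{v'}\setminus V_y)\sqcup(V_y\cap P).$$
Make $V_{v'}\setminus V_y$ a leaf. Discard empty sets. Each node of $Z$ contributes at most two leaves. ∎

Call $\tau_P(\alpha_1,\dots,\alpha_i)$ a *bare $i$-type* if all vertex variables of the first $i$ blocks are undefined.

Let $i<d$, and let $\bar X$ assign subsets of $P$ to the set variables of the first $i$ blocks. The *$i$-code* of $(P,\bar X,Y)$ consists of:

- the shape of the expression in Lemma 8, with the table at each union;
- a mark on each leaf that is a singleton of $Y$;
- the bare $i$-type of each leaf under the restriction of $\bar X$.

Let $\alpha=(\alpha_1,\dots,\alpha_i)$ have sets $\bar X$ and vertex values in $Y$. Its *placement* is the induced partial map from the vertex variables to the marked leaves.

**The code and the placement determine $\tau_P(\alpha)$.** On an unmarked leaf the type of $\alpha$ is bare, so it is in the code. On a marked leaf $\{y\}$, the bare type reveals the colour and the set memberships of $y$, because $k_d\ge1$. With the placement this gives the type of $\alpha$ on $\{y\}$. Now apply Lemma 5 along the expression.

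**Lemma 9.** For $2\le i\le d$ there are at most $2^{N_i}$ bare $(i-1)$-types, over all pieces. For $1\le i<d$ and $m\ge1$ there are at most $2^{O(mN_{i+1})}$ $i$-codes with $|Y|\le m$. The implied constant does not depend on $C$.

*Proof.* A bare $(d-1)$-type is determined by the set of ordered subgraphs induced by at most $k_d$ vertices, taken with their colours and memberships. Each vertex carries $3r+\sigma$ bits. By Lemma 7 there are $2^{O(k_d(r+\sigma))}\le N_d$ possible subgraphs. This proves the first claim for $i=d$.

Suppose there are at most $2^{N_{i+1}}$ bare $i$-types. An $i$-code with $|Y|\le m$ then takes $O(m(N_{i+1}+16^r))=O(mN_{i+1})$ bits. This is the second claim for $i$.

Now consider the bare $(i-1)$-type of $(P,\bar X)$. It is determined by the set of $i$-codes of $(P,\bar X\bar X',Y)$, where $\bar X'$ ranges over the choices for the sets of block $i$, and $|Y|\le k_i$. To recover it, decode each code with every placement of the variables of block $i$. At most $2^{O(k_iN_{i+1})}\le N_i$ codes are possible. This proves the first claim for $i$. ∎

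Placements were not counted in this proof. This is why $k_i\log k_i$ does not appear inside the tower.

### 3.3 Proof of Proposition 6

Take $P=V(H)$ and fix $\alpha_1,\dots,\alpha_{i-1}$. We bound the number of elements of $\tau_P(\alpha_1,\dots,\alpha_{i-1})$.

For an extension $\alpha_i$, let $Y$ be the set of all vertex values in the first $i$ blocks, so $|Y|\le K$. The order and the equalities among the old values are fixed. Their placement is therefore determined by the set of positions they occupy in $Y$. Hence at most $2^K(K+1)^{k_i}$ placements occur.

If $i<d$, there are $2^{O(KN_{i+1})}$ codes. If $i=d$, we use in place of a code the ordered subgraph on $Y$ with its colours and memberships. It has $2^{O(K(r+\sigma))}$ possibilities. Multiplying over all levels gives
$$\log\|\tau_P()\|\le K\log(K+1)+O\Big(K(r+\sigma)+K\sum_{i=2}^dN_i\Big).$$
For $d=1$ we have $\sigma=0$, and this is $O(A)$. For $d\ge2$ we have $\sum_{i\ge2}N_i\le2N_2$, $K\le k_1+2N_2$ and $r+\sigma\le N_2$, so it is again $O(A)$. ∎

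## 4. An algorithm for few variables

**Proposition 10.** Let $k=\max\{k_d,2\}$. For some $N=2^{O(k(K+\sigma))}w^{e(k)}$, the signature has size $\exp^{(d-1)}(N)^{O(1)}$ and can be computed in time $\exp^{(d-1)}(N)^{O(1)}\,n$. All constants are absolute.

*Proof.* Replace each vertex variable $y$ of a block $i<d$ by two set variables in that block, intended to be $\{y\}$ and the neighbourhood of $y$. The first $d-1$ blocks now consist of $q=\sigma+2(K-k_d)$ set variables. An assignment to them is a colouring $V(G)\to\{0,1\}^q$. Its *profile* is the set of atomic types of $k$-tuples in the coloured graph, with repetitions allowed.

Since $k\ge2$, the profile shows whether all the new pairs of sets have the intended form. If they do, it determines $\tau(\alpha_1,\dots,\alpha_{d-1})$ for the original variables. Indeed, it shows the colour of each $y$, and the colour of any vertex tells whether that vertex equals $y$ or is adjacent to $y$.

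So it suffices to compute the nested set (2) of depth $d-1$ whose atoms are profiles. We then delete the profiles not of the intended form, delete the sets that become empty, and translate the remaining profiles.

For each width we define below a *state* for every colouring at every node of the decomposition. The states have three properties:

- At most $2^N$ states occur at a node, and each has size $N^{O(1)}$.
- They admit an operation $*$ as in Lemma 5, computable in time $N^{O(1)}$. Two colourings are compatible if they agree on their common vertices.
- The state at the root determines the profile.

A leaf has at most $2^N$ colourings, and only one if $d=1$. The state of each is found by brute force. In a nested set of states of depth $d-1$, the sets have at most $2^N,2^{2^N},\dots,\exp^{(d-1)}(N)$ elements, from the inside out. So it has at most $\exp^{(d-1)}(N)^2$ atoms, and Lemma 5 gives the proposition.

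It remains to define the states. A *partial tuple* is a partial map from $[k]$ to vertices. It is *total* if its domain is $[k]$, and *proper* otherwise. Partial tuples have at most $\Theta=2^{O(k(k+q))}$ atomic types.

**Clique-width.** The state at $u$ lists the atomic types of the total tuples in $V_u$. It also lists the *records* of the proper tuples. A record is the atomic type together with the labels of the entries. There are at most $\Theta w^{k-1}$ records.

A total tuple in $V_u$ either lies in one child or splits into two proper tuples. A proper tuple always splits into two proper tuples. Any two records with disjoint domains, one from each child, determine the record of the union through the matrices at $u$. This defines $*$.

**Treewidth.** At each node of the tree decomposition, start with its bag and glue on the subgraphs below its children one at a time. This gives a binary tree with $O(n)$ nodes. Each node $u$ has a vertex set $V_u$ and a bag $\beta_u\subseteq V_u$, and $V_u=\beta_u$ at the leaves. If $u$ has children $v,v'$, then
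$$V_u=V_v\cup V_{v'},\qquad V_v\cap V_{v'}=\beta_v\cap\beta_{v'},\qquad\beta_u=\beta_v,$$
and no edge joins $V_v\setminus V_{v'}$ to $V_{v'}\setminus V_v$.

The record of a partial tuple is now its atomic type together with the names of those entries that lie in the bag. The state consists of:

- the colouring of $\beta_u$;
- the atomic types of the total tuples in $V_u$;
- the records of the proper tuples that have an entry outside $\beta_u$.

A listed record names at most $k-2$ bag vertices, so at most $\Theta2^k(w+1)^{k-2}$ records can be listed. The records of all other proper tuples follow from the colouring of the bag.

The states show whether two colourings are compatible. Every partial tuple in $V_u$ is either a total tuple inside one child, or has proper restrictions to both $V_v$ and $V_{v'}$. Two records come from the restrictions of one tuple exactly when, at each position, one of the following holds:

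- both are undefined;
- both name the same vertex of $V_v\cap V_{v'}$;
- exactly one is defined, and its entry lies outside $V_v\cap V_{v'}$.

In that case they determine the record of the tuple at $u$. This defines $*$.

**Rank-width.** Put $\hat\rho_u(x)=(1,\rho_u(x))\in\mathbb F_2^{w+1}$. For a partial tuple $\bar a$ in $V_u$ with domain $J$, define
$$\Phi_u(\bar a)=\bigotimes_{(i,j)\in J\times([k]\setminus J)}\hat\rho_u(a_i).$$
The empty product is $1\in\mathbb F_2$. This tensor lies in a space of dimension at most $D=(w+1)^{\lfloor k^2/4\rfloor}$. For every atomic type $\theta$ of partial tuples, the state contains the subspace
$$W_{u,\theta}=\operatorname{span}\{\Phi_u(\bar a):\bar a\text{ lies in }V_u\text{ and has type }\theta\},$$
stored in reduced echelon form.

A total type $\theta$ is realised exactly when $W_{u,\theta}\ne0$, so the root state determines the profile. Each $W_{u,\theta}$ is spanned by at most $D$ of the tensors $\Phi_u(\bar a)$, and each such tensor is described by $kw$ bits. Hence at most $2^{\Theta D(kw+1)}\le2^N$ states occur.

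To define $*$, let $u$ have children $v,v'$ and let $\theta$ have domain $J$. Fix a partition $J=I\sqcup I'$ that does not separate positions which $\theta$ declares equal. Let $\bar a$ in $V_v$ have type $\theta|_I$, and let $\bar b$ in $V_{v'}$ have type $\theta|_{I'}$.

For $i\in I$ and $j\in I'$, the indicator that $a_i$ and $b_j$ have the adjacency required by $\theta$ is
$$\rho_v(a_i)^\top E_u\rho_{v'}(b_j)\qquad\text{or}\qquad1+\rho_v(a_i)^\top E_u\rho_{v'}(b_j).$$
Both are bilinear forms in $\hat\rho_v(a_i)$ and $\hat\rho_{v'}(b_j)$. Use this form to contract factor $(i,j)$ of $\Phi_v(\bar a)$ with factor $(j,i)$ of $\Phi_{v'}(\bar b)$. After all these contractions, the remaining factors are indexed by $J\times([k]\setminus J)$. Apply $1\oplus M_v$ or $1\oplus M_{v'}$ to each of them, according to its side.

This defines a bilinear map $\Gamma_{\theta,I}$ such that
$$\Gamma_{\theta,I}(\Phi_v(\bar a),\Phi_{v'}(\bar b))=\begin{cases}\Phi_u(\bar a\cup\bar b)&\text{if }\bar a\cup\bar b\text{ has type }\theta,\\0&\text{otherwise.}\end{cases}$$
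By bilinearity, $W_{u,\theta}$ is spanned by the vectors $\Gamma_{\theta,I}(x,y)$, where $I$ ranges over the allowed partitions and $x,y$ range over bases of $W_{v,\theta|_I}$ and $W_{v',\theta|_{I'}}$. This takes time $N^{O(1)}$. ∎

## 5. Proofs of Theorem 1 and Theorem 2(a)

Theorem 2(a) follows from Proposition 10 and (3).

For Theorem 1, suppose first that the minimum in the definition of $\lambda$ is attained by its second term. Then Proposition 10 has $\log N=O(k_d\lambda)$. For large $c$ this gives
$$\exp^{(d-1)}(N)\le\exp^{(d)}(L_d)\le2^{L_1}.$$

Otherwise $\lambda=\sigma+w$. Apply Proposition 6 to a parse of width $r\le w+1$, so that $r+\sigma\le2\lambda$. If $d=1$, then $A=O(B_c)$ directly.

If $d\ge2$, choose a constant $\mu\ge2$ with $C\mu\le2^{\mu-1}$, and take $c\ge2C\mu$. Then $N_d^\mu\le2^{L_d}$. If $N_{i+1}^\mu\le2^{L_{i+1}}$, then
$$\log(N_i^\mu)=C\mu k_iN_{i+1}\le k_iN_{i+1}^\mu\le L_i .$$
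By induction $k_1N_2^2\le k_12^{L_2}=L_1$, so again $A=O(B_c)$. In both cases (3) completes the proof. ∎

**Comparison with (1).** We have $k2^x\le\hat O(k)+2^{\hat O(x)}$. The first term suffices if $x\le\log k/\log\log k$, and otherwise $\log k=O(x\log x)$. For fixed $d$, iterating this inequality gives
$$2^{O(L_1)}\le\sum_{i<d}\exp^{(i)}(\hat O(k_i))+\exp^{(d)}(\hat O(k_d\lambda)).$$
Since $\lambda\le\sum_{j<d}s_j+\sum_j\min\{k_j,w\}+\log w$, the bound (1) follows.

Finding the tree decomposition costs no more than in [1]. If $d\ge2$ or $K\ge w$, then Korhonen's algorithm [13], which finds width $2w+1$ in time $2^{O(w)}n$, fits within our bound. If $d=1$ and $K<w$, using width $w^{O(1)}$ changes $\lambda$ by only a constant factor.

## 6. Lower bounds

Fix $d\ge2$. Constants in this section may depend on $d$. We reduce from Clique: does a graph $F$ on $\nu$ vertices contain a clique of size $\kappa$? Put $\ell=\lceil\log\nu\rceil$.

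We first build a vertex-coloured graph with $O(1)$ colours. It consists of a *left* forest, a *right* forest, and some additional vertices and edges. The colour of a vertex records its side, its level, its role, and possibly a bit.

To *hang* a path on $x$ is to add a new path and join its first vertex to $x$. Using the colours, a quantifier-free formula can say that $x_1,\dots,x_m$ is, in order, a path of a given role hung on $x$. A *cell* is a hung one-vertex path coloured by a bit.

Both forests will arise from isolated vertices and edges by $O(1)$ rounds of hanging paths. A round increases pathwidth by at most 2. So each forest has an ordering in which every prefix contains $O(1)$ vertices with a forest neighbour outside the prefix. Order the whole graph by taking the additional vertices first, then the left forest, then the right forest. All width bounds below refer to this ordering, from which the decomposition is built in polynomial time.

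### 6.1 Testers for the last block

A *tester of capacity $b_d$* stores a string of any prescribed length $\ell_d\le b_d$ at each of a number of left and right *roots*. It comes with a quantifier-free formula $\gamma_d$. For a left root $u$ and a right root $v$, the formula $\exists\bar x_d\,\gamma_d(u,v,\bar x_d)$ holds exactly when their strings differ.

We use five testers, with integer parameters $h,m\ge1$ and $k\ge3$.

| tester | capacity $b_d$ | length of $\bar x_d$ | width of the final graph |
|---|---|---|---|
| hubs | $\binom h{k-2}$ | $k$ | pathwidth $h+O(1)$ |
| tags | $h^{k-1}$ | $k$ | clique-width $kh+O(1)$ |
| matrices | $h^{\lfloor k^2/4\rfloor+1}$ | $k$ | rank-width $2(\lfloor k^2/4\rfloor+1)h+O(1)$ |
| digits by vertices | $2^{hm}$ | $2m+2$ | pathwidth $h+O(1)$ |
| digits by sets | $2^{hm}$ | $2m+2$ | pathwidth $O(1)$ |

Pathwidth $p$ bounds all three widths by $p+2$.

**Hubs.** Add $h$ hub vertices, shared by all roots. Identify string positions with $(k-2)$-sets of hubs. For each position, a root has a cell coloured by the bit at that position and adjacent to those hubs. The formula asks for cells of $u$ and $v$ with different bits and $k-2$ distinct common hub neighbours.

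**Tags.** Identify positions with tuples $\alpha\in[h]^{k-1}$. For each $\alpha$, hang a path $x_1,\dots,x_{k-1}$ on a left root. Colour $x_1$ by the bit at $\alpha$, and give $x_j$ the tag $(j,\alpha_j)$. Tags are not colours.

For each $\alpha$, a right root has a cell, coloured by its bit, which is adjacent to all left vertices with one of the tags $(j,\alpha_j)$. The formula asks for a path of $u$ and a cell of $v$, with different bits, such that the cell is adjacent to the whole path.

Apart from $O(1)$ vertices, the neighbourhood of a vertex outside a prefix is empty or is determined by its tag. This gives the width bound.

**Matrices.** Let $a=\lfloor k/2\rfloor$, $a'=\lceil k/2\rceil$ and $\Pi=([a]\times[a'])\setminus\{(1,1)\}$. Pad the string with zeros and cut it into $h\times h$ matrices $A_\alpha$, indexed by distinct $\alpha\in[h]^\Pi$.

On a left root, hang a path $x_1,\dots,x_a$ for each $\alpha$ and each row $i$. On a right root, hang a path $y_1,\dots,y_{a'}$ for each $\alpha$ and each column $j$. Give these vertices vectors in $(\mathbb F_2^h)^\Pi\oplus\mathbb F_2^{2h}$ as follows, where $\mathbf e_i$ denotes a unit vector.

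- For $(p,q)\in\Pi$, both $x_p$ and $y_q$ have $\mathbf e_{\alpha(p,q)}$ in summand $(p,q)$.
- In the last summand, $x_1$ has $(\mathbf e_i,\text{ row }i\text{ of }A_\alpha)$, and $y_1$ has $(\text{column }j\text{ of }A_\alpha,\ \mathbf e_j)$.
- All other components are zero.

Join a left vertex to a right vertex if their inner product is 1. These edges add at most $2(aa'+1)h$ to any cut-rank.

Take a left path with data $(\alpha,i,A)$ and a right path with data $(\alpha',j,A')$. For $(p,q)\in\Pi$, the vertices $x_p$ and $y_q$ are adjacent exactly when $\alpha(p,q)=\alpha'(p,q)$. The vertices $x_1$ and $y_1$ are adjacent exactly when $A_{ij}\ne A'_{ij}$. So the formula asks for a path of $u$ and a path of $v$ that are completely joined to each other.

**Digits.** Write each position with $m$ digits in base $2^h$. A root has a cell for each position, and on that cell hangs a path of $m$ digit vertices. Suppose we have predicates $U_1,\dots,U_h$ giving the binary expansion of the digit at each digit vertex. The formula asks for cells of $u$ and $v$ with different bits whose digit paths agree on all these predicates. We supply the predicates in one of two ways.

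*By vertices.* Add a shared path $z_1,\dots,z_h$ with its first vertex marked. Join a digit vertex to $z_t$ if bit $t$ of its digit is 1. Use $h$ extra vertex variables in any one block $j$. A quantifier-free guard says that they list this path in order, and $U_t$ is adjacency to $z_t$.

*By sets.* Let $U_1,\dots,U_h$ be set variables in any one block $j<d$. They give every vertex an $h$-bit value. On a digit vertex with digit $t$, hang a path $c_t,\dots,c_0$. Colour $c_i$ by $i\bmod3$, and mark $c_0$. The guard says that marked vertices have value 0, that the value increases by one from $c_i$ to $c_{i+1}$, and that each digit vertex has the value of its neighbour $c_t$. This guard is universal, has two vertex variables, and has size $h^{O(1)}$. It is satisfiable and forces the correct values on the digit vertices.

In both cases we relativise the new quantifiers to the guard. That is, we conjoin the guard if block $j$ is existential, and make it a premise if block $j$ is universal. In the second case the two variables of the guard then have the polarity of block $j+1$, and we put them there.

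### 6.2 The reduction

**Lemma 11.** Take a tester and integers $m_1,\dots,m_{d-1}\ge1$. Put $b_i=2^{m_ib_{i+1}}$ for $2\le i<d$, and suppose $\ell\le m_1b_2$. Then we can construct an uncoloured graph $G$, of the width listed in the table, and a prenex sentence $\phi$ with $d$ blocks, such that $G\models\phi$ exactly when $F$ has a $\kappa$-clique.

Apart from the variables of the tester, block 1 has $\kappa^2(m_1+1)+O(1)$ vertex variables, block $i$ has $2m_i+2$ for $1<i<d$, and block $d$ has none. The construction takes time polynomial in $\nu$, $\kappa$, the $m_i$ and the parameters of the tester.

*Proof.* A *level-$i$ root* stores a string of length $\ell_i=\min\{\ell,b_i\}$. At level $d$ we use the tester.

For $2\le i<d$ we have $\ell_i\le2^{m_i\ell_{i+1}}$, so each position can be named by $m_i$ strings of length $\ell_{i+1}$. A level-$i$ root has a cell for each position, coloured by its bit. On the cell hangs a path of $m_i$ level-$(i+1)$ roots, which store the name of the position.

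Let $\bar x_i=(x,x_1,\dots,x_{m_i},y,y_1,\dots,y_{m_i})$, using fresh variables at each level. Let $\gamma_i(u,v,\bar x_i)$ say that $x$ and $y$ are cells of $u$ and $v$ with different bits, and that the other variables list their paths. For a list $\mathcal P$ of pairs of variables, define
$$\Psi_d(\mathcal P)=\exists\bar x_d\bigvee_{(u,v)\in\mathcal P}\gamma_d(u,v,\bar x_d),$$
$$\Psi_i(\mathcal P)=\exists\bar x_i\Big[\Big(\bigvee_{(u,v)\in\mathcal P}\gamma_i(u,v,\bar x_i)\Big)\wedge\neg\Psi_{i+1}\big((x_1,y_1),\dots,(x_{m_i},y_{m_i})\big)\Big].$$
Suppose each pair in $\mathcal P$ consists of a left and a right level-$i$ root. By downward induction, $\Psi_i(\mathcal P)$ holds exactly when some pair stores different strings. Indeed, the negated subformula says that the two cells have the same position. There is only one recursive call per level, so passing to prenex form adds no variables.

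Since $\ell\le m_1\ell_2$, a vertex of $F$ can be named by a path of $m_1$ level-2 roots. On the left, create a node for every vertex of $F$ and hang its name on it. On the right, create two adjacent nodes for every edge of $F$ and hang the names of its two ends on them.

Block 1 existentially chooses left nodes $u_1,\dots,u_\kappa$, adjacent right nodes $v_{pq},v_{qp}$ for all $p<q$, and all their name paths. This takes $\kappa^2(m_1+1)$ variables. The sentence then asserts $\neg\Psi_2(\mathcal P)$, where $\mathcal P$ pairs corresponding roots in the names of $u_p$ and $v_{pq}$, for all $p\ne q$. It holds exactly when $F$ has a $\kappa$-clique.

All strings have length at most $\ell$, all digits are less than $\ell$, and $d$ is fixed. So the construction has polynomial size.

It remains to remove the colours; say there are $g$ of them. The vertex set splits into two induced forests, so the graph has no clique of size 5. Add pairwise nonadjacent vertices $o_1,\dots,o_g$, and join $o_t$ to the vertices of colour $t$. Add a clique $Z$ of size $g+6$, and join $o_t$ to its first $t$ vertices.

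Now $Z$ is the only clique of its size, and $o_t$ is the only vertex outside $Z$ with exactly $t$ neighbours in $Z$. So $2g+6$ further variables in block 1 identify all the new vertices by a quantifier-free condition. Express colour $t$ as adjacency to $o_t$, and restrict all other vertex variables to the old vertices. Placing the new vertices first in the ordering changes the width bounds by $O(1)$. ∎

### 6.3 Proof of Theorem 2(b)

Use hubs for treewidth, tags for clique-width, and matrices for rank-width. For fixed $k$ the capacity is $b_d(h)=\Theta(h^{e(k)})$ and the width is $w=O(h)$. So there is $\delta>0$ with $\delta w^{e(k)}\le b_d(h-1)$ for all large $h$.

Take all $m_i=1$, and let $h$ be least such that $b_2=\exp^{(d-2)}(b_d(h))\ge\ell$. For large $\nu$, minimality gives
$$\exp^{(d-1)}(\delta w^{e(k)})\le2^{\ell}\le2\nu .$$
The sentence of Lemma 11 is first-order and depends only on $\kappa$, $d$ and $k$. The assumed algorithm would therefore solve Clique in time $f'(\kappa)\nu^{O(1)}$ with $f'$ computable. ∎

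### 6.4 Proof of Theorem 3

Throughout, $k^*$ is sufficiently large in terms of $d$.

**Choosing the tester.** For a tuple $p=(S,w)$, put $m_i=\lfloor k_i/8\rfloor$ for $2\le i\le d$. Consider the following testers, with $m=m_d$ and $k=k_d$.

- If $\sigma>0$, digits by sets with $h=\max_{j<d}s_j$. This gives $\log b_d=\Omega(k_d\sigma)$.
- Digits by vertices with $h=\lfloor\min\{w,\max_jk_j\}/4\rfloor$, placed in a largest block. This gives $\log b_d=\Omega(k_d\min\{K,w\})$.
- If $k_d^3\le w$, hubs with $h=\lfloor w/2\rfloor$. This gives $\log b_d=\Omega(k_d\log w)$. If $k_d^3>w$, the previous tester already gives this bound.
- For rank-width with $k_d^3\le w$, matrices with $h=\lfloor w^{1/3}\rfloor$. This gives $\log b_d=\Omega(k_d^2\log w)$.

Each has width at most $w$. Choose the one of largest capacity. Then $\log b_d\ge\eta k_d\lambda$ for some $\eta=\eta(d)>0$. For rank-width this uses the hypothesis that $k_d^3\le w$ or $K\ge w$.

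Put $\varepsilon=\eta/4$, define $b_i$ as in Lemma 11, and let
$$\operatorname{cap}(p)=\max\{k_1b_2,\ Ks_d,\ k_1\lfloor\log k_1\rfloor\}.$$

**Comparing capacity with the bound.** Let $p'$ follow $p$ on the ray. Primed quantities refer to $p'$, with $c=\varepsilon$. One step at most doubles $k_d\lambda$, so $\log b_d\ge2L'_d$.

Since $\lambda',k_d'\ge k^*$, we may assume $\varepsilon\lambda'\ge1$, $\varepsilon k'_d\ge1$ and $L_i'\ge6$ for all $i$. If $2\le i<d$ and $\log b_{i+1}\ge2L'_{i+1}$, then
$$\log b_i=m_ib_{i+1}\ge\tfrac{k_i'}{32}\,2^{2L'_{i+1}}\ge2L_i' .$$
Hence $L_1'\le2k_1b_2$. Each of $k_i'$, $\sigma'$ and $w'$ is at most $L_1'$; for the last, use $w'\le2^{\lambda'}\le2^{L_d'}$. Also $K's_d'\le2Ks_d+K'$. Therefore
$$B_\varepsilon(p')=O(\operatorname{cap}(p)),\quad\text{and every coordinate of }p'\text{ is }O(\operatorname{cap}(p)).\tag{4}$$

**Reducing Clique.** Given $(F,\kappa)$, let $j$ be least such that $\operatorname{cap}(p_j)\ge8\kappa^2\ell$. If $\nu$ exceeds a computable function of $\kappa$, then $j\ge1$ and $p_j$ has $k_1\ge4\kappa^2$.

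By (4), $B_\varepsilon(p_j)$ and all coordinates of $p_j$ are $O(\kappa^2\ell)$, and hence so is $j$. So we can find $j$ in polynomial time, truncating the capacity computations at $8\kappa^2\ell$. We now build in polynomial time an equivalent instance with parameters $p_j$. There are three cases.

*Case 1: $k_1b_2\ge8\kappa^2\ell$.* Put $m_1=\lfloor k_1/(4\kappa^2)\rfloor$. Then $m_1b_2\ge\ell$ and $\kappa^2(m_1+1)\le k_1/2$. Lemma 11 gives an $S$-sentence and a graph of width at most $w$.

In the other two cases we write the Clique instance as a Boolean formula of polynomial size. Its $\kappa\ell$ variables spell the names of $\kappa$ vertices, and it says that every two of these names form an edge. We encode its satisfiability by an existential sentence on the edgeless graph with $K$ vertices.

*Case 2: $Ks_d\ge8\kappa^2\ell$.* As in [1], quantify $K$ distinct vertices $x_a$ and $s_d$ sets $X_t$. Use the atoms $x_a\in X_t$ as independent Boolean variables.

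*Case 3: $k_1\lfloor\log k_1\rfloor\ge8\kappa^2\ell$.* We use equalities only (compare [14]). Let $m=2^h$ be the largest power of two that is at most $k_1/2$. In block 1 quantify distinct $y_0,\dots,y_{m-1}$, and $x_1,\dots,x_m$, each equal to some $y_i$. The statements "$x_a=y_i$ for some $i$ whose bit $t$ is 1" act as $mh\ge k_1\lfloor\log k_1\rfloor/8\ge\kappa\ell$ independent Boolean variables.

The assumed algorithm decides the resulting instance in time $2^{O(\kappa^2\ell)/\omega(j)}(\nu+\kappa)^{O(1)}$. Once $\nu$ exceeds a computable function of $\kappa$, we have $\omega(j)\ge\kappa^2$, and this time is $(\nu+\kappa)^{O(1)}$. Smaller instances are solved by brute force. So Clique is in FPT, a contradiction. ∎

### 6.5 Proof of Corollary 4

Choose a rational $\beta'>0$ with $\beta<\beta'<1$. Take a ray with all $s_i=0$, with $w=k_3=\dots=k_d=k^*$, and with $k_2=(\log k_1)^{\beta'}+O(1)$. On this ray $L_2\ge k_2$, so
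$$B_\varepsilon=\Omega\big(k_12^{(\log k_1)^{\beta'}}\big).$$
After the proposed replacement, the logarithm of the parameter-dependent factor in (1) is at most
$$k_12^{O((\log k_1)^\beta)}+2^{k_2^{1+o(1)}}+O(1).$$
The middle term is $k_1^{o(1)}$. So the whole expression is $o(B_\varepsilon)$, contradicting Theorem 3. ∎
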